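\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Sc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ED}{\mathbf{E}_{\Delta}}
\newcommand{\Pl}{\mathcal{P}_\lambda}
\newcommand{\Cl}{\mathcal{C}_{x_0,\lambda}}
\newcommand{\Nl}{N(\mathcal{C}_{x_0,\lambda})}
\newcommand{\bo}{\mathcal{B}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Mean asymptotics to all orders for a Poisson-Voronoi cell\\ on a complete Riemannian manifold}
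\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\it Mathematics Subject Classification}. Primary 60D05, 53C20; Secondary 53C65, 60G55. {\it Key words and phrases}. Poisson-Voronoi tessellation; Asymptotic expansion; Curvature invariants; Collapsing; Blaschke-Petkantschin formula.}

\begin{abstract}
We study the mean number of vertices of the Voronoi cell of a point $x_0$ added to a Poisson process of intensity $\lambda$ on a complete Riemannian manifold of dimension $n$. Calka, Chapron and Enriquez found its first two terms as $\lambda\to\infty$, under four assumptions on the manifold. We prove, with none of these assumptions, that this mean is either infinite for every $\lambda$ or has a complete expansion in powers of $\lambda^{-2/n}$, whose coefficients are universal curvature invariants at $x_0$. The expansion holds on every compact manifold, on every surface with curvature bounded below, and on every non-collapsed manifold whose Ricci curvature goes to $-\infty$ at most exponentially fast. Examples show that the exponential rate is optimal and that bounded curvature is not enough when $n\ge3$. Finally, we compute the third term and deduce that three terms characterize flat manifolds if and only if $n\le4$.
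\end{abstract}

\section{Introduction and results}

At high intensity, a Poisson-Voronoi cell on a Riemannian manifold is small and nearly Euclidean, and its mean characteristics differ from the Euclidean ones by curvature terms. Our aim is to describe all these terms for the number of vertices, and to find out on which manifolds the description is valid.

Throughout, $M$ is a complete, connected, smooth Riemannian manifold of dimension $n\ge 2$, with distance $d$, volume measure $\vol$ and open balls $\bo(y,t)$. We fix $x_0\in M$ and put $r(y)=d(x_0,y)$. Let $\Pl$ be a Poisson point process with intensity measure $\lambda\vol$, and let
\[\Cl=\{y\in M: r(y)\le d(x,y)\ \text{for all } x\in\Pl\}\]
be the Voronoi cell of $x_0$. A vertex of $\Cl$ is a point of $\Cl$ which lies in at least $n$ other cells, and $\Nl$ is the number of vertices. As in the proofs of \cite{CCE18}, we count points, so that two vertices may have the same nuclei. The volume of the unit ball of $\R^n$ is denoted by $\kappa_n$.

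When $M=\R^n$, the mean of $\Nl$ is the constant
\[e_n=2\pi^{\frac{n-1}2}n^{n-2}\left(\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\right)^n\frac{\Gamma(\frac{n^2+1}2)}{\Gamma(\frac{n^2}2)},\]
see \cite{Mol89}. Miles \cite{Mil71a} treated the two-dimensional sphere and Isokawa \cite{Iso00} the hyperbolic plane. All mean face numbers are now known for spheres \cite{KT21} and hyperbolic spaces \cite{GKT22} of any dimension, and so are the hyperbolic face volume densities \cite{DT26}. In variable curvature, Leibon \cite{Lei00} related random Delaunay triangulations of a surface to its Gaussian curvature. To our knowledge, the most precise general result is the theorem of Calka, Chapron and Enriquez \cite[Theorem 1.2]{CCE18}, see also \cite{CCE21}, which can be written
\begin{equation}\label{eq:CCE}
\E[\Nl]=e_n-e_n\frac{\Gamma(n+\frac2n)}{\Gamma(n)}\,\frac{\Scal_{x_0}}{2(n+2)}\,(\kappa_n\lambda)^{-\frac2n}+o(\lambda^{-\frac2n}),
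\end{equation}
where $\Scal$ is the scalar curvature. It is obtained in \cite{CCE18} under four assumptions:
\begin{itemize}
\item[(A$_1$)] $M$ has bounded sectional curvature;
\item[(A$_2$)] $M$ has positive injectivity radius;
\item[(A$_3$)] any $n+1$ distinct points have a uniformly bounded number of circumscribed balls;
\item[(A$_4$)] at most one of these balls has radius below some fixed constant.
\end{itemize}
The last one already excludes some compact manifolds. Boissonnat, Dyer, Ghosh and Martynchuk \cite{BDGM16} give a compact three-dimensional manifold in which four points can have two arbitrarily small circumscribed balls.

Our main theorem extends \eqref{eq:CCE} to all orders and replaces (A$_1$)--(A$_4$) by a necessary and sufficient condition. Let $R$ be the curvature tensor, and give $\nabla^jR$ the weight $j+2$. A \emph{curvature invariant of weight $2k$} is a linear combination, with coefficients depending only on $n$, of complete contractions of products of such tensors with total weight $2k$.

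\begin{thm}\label{thm:main}
(i) Either $\E[\Nl]=\infty$ for every $\lambda>0$, or for every $K\ge1$, when $\lambda\to\infty$,
\begin{equation}\label{eq:main}
\E[\Nl]=e_n\sum_{k=0}^{K-1}\frac{\Gamma(n+\frac{2k}n)}{\Gamma(n)}\,c_k(x_0)\,(\kappa_n\lambda)^{-\frac{2k}n}+O(\lambda^{-\frac{2K}n}).
\end{equation}
Here $c_k$ is a curvature invariant of weight $2k$, given by \eqref{eq:ck}, with $c_0=1$ and $c_1=-\frac{\Scal}{2(n+2)}$. In both cases, \eqref{eq:main} holds for the mean number of vertices in any fixed ball centered at $x_0$. When $M$ is compact, \eqref{eq:main} holds uniformly in $x_0$.\\[4pt]
(ii) In the second case of (i), if the metric is real-analytic near $x_0$, there are $\eta,c>0$ such that the error in \eqref{eq:main} is $O(e^{-c\lambda})$ for $K=\lfloor\eta\lambda\rfloor$. On the unit sphere $\sph^n$, $n\ge3$, the full series diverges for every $\lambda$.
\end{thm}

It remains to decide when the mean is finite. For symmetric spaces, moment bounds for the cell were obtained by Paquette \cite{Paq17}. The next theorem needs only lower bounds on volume and curvature.

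\begin{thm}\label{thm:finite}
The expansion \eqref{eq:main} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\inf_{y\in M}\vol(\bo(y,1))>0$, and $\Ric_y\ge-Ce^{Cr(y)}$ for some $C$ and all $y\in M$;
\item[(b)] $n=2$ and the Gaussian curvature is bounded below;
\item[(c)] $\Ric\ge0$, or $\Ric$ is bounded below and $\vol(M)<\infty$.
\end{itemize}
\end{thm}

Since the cell is small with overwhelming probability, one might expect \eqref{eq:main} to hold on every complete manifold. This is false, even for the leading term.

\begin{thm}\label{thm:sharp}
(i) Let $n\ge2$ and let $\psi:\R_+\to\R_+$ be non-decreasing with $\limsup_{t\to\infty}\psi(t)/t=\infty$. There is a complete $(M,x_0)$ with positive injectivity radius, whose sectional curvatures at each point $y$ lie in $[-Ce^{\psi(r(y))},C]$, such that $\E[\Nl]=\infty$ for every $\lambda>0$.\\[4pt]
(ii) For every $n\ge3$, there is a complete $(M,x_0)$ with bounded sectional curvature such that $\E[\Nl]=\infty$ for every $\lambda>0$.
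\end{thm}

By Croke's inequality \cite{Cro80}, a ball whose radius $t$ is at most half the injectivity radius of $M$ has volume at least $c(n)t^n$. Hence (A$_2$) implies the volume condition in (a), and the last two theorems settle the role of each assumption. Assumptions (A$_3$) and (A$_4$) can be removed. Given (A$_2$), assumption (A$_1$) can be weakened to an exponential lower bound on the Ricci curvature, but to no faster rate. Given (A$_1$), assumption (A$_2$) can be removed if and only if $n=2$.

We now give the first new coefficient. Let $\Delta_M=\operatorname{tr}\nabla^2$. Let $R^\circ$ and $\Ric^\circ$ be the differences between $R$, $\Ric$ and the corresponding tensors of constant curvature with the same scalar curvature. With $|R|^2=\sum R_{ijkl}^2$, we have
\[|R^\circ|^2=|R|^2-\frac{2\Scal^2}{n(n-1)},\qquad|\Ric^\circ|^2=|\Ric|^2-\frac{\Scal^2}n.\]

\begin{thm}\label{thm:third}
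For every $n\ge2$,
\begin{equation}\label{eq:c2}
c_2=\frac{\beta_n|\Ric^\circ|^2-3|R^\circ|^2}{72(n+2)(n+4)}+\gamma_n\Scal^2-\delta_n\,\Delta_M\Scal,
\end{equation}
where
\begin{gather*}
\beta_n=6-\frac{2(3n^2-4n+8)}{n(n^2+2)},\qquad
\gamma_n=\frac{(n-2)(n^2+3n-2)}{8n(n-1)(n+2)^2(n+4)},\\
\delta_n=\frac1{4(n+2)(n+4)}+\frac{2n^3-n^2+5n-4}{12n(n+1)(n+2)(n^2+2)}.
\end{gather*}
\end{thm}

For instance, on any complete surface whose Gaussian curvature $\mathsf K$ is bounded below,
\[\E[\Nl]=6-\frac{3\,\mathsf K(x_0)}{\pi\lambda}-\frac{3\,\Delta_M\mathsf K(x_0)}{2\pi^2\lambda^2}+O(\lambda^{-3}).\]
The absence of a term in $\mathsf K^2$ agrees with the formulas of Miles and Isokawa.

The two terms of \eqref{eq:CCE} do not distinguish a flat manifold from a scalar-flat one. The third term does so exactly up to dimension four.

\begin{thm}\label{thm:rigid}
(i) Let $n\le4$. Suppose that for every $x_0\in M$, $\E[\Nl]$ differs by $o(\lambda^{-4/n})$ from its value in the simply connected space of constant curvature $k$. Then $M$ has constant curvature $k$.\\[4pt]
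(ii) For every $n\ge5$, there is a non-flat homogeneous manifold on which $\E[\Nl]=e_n+O(\lambda^{-6/n})$.
\end{thm}

This theorem is modelled on the work of Gray and Vanhecke \cite{GV79} on volumes of small balls, from which we take the sign argument and the use of product examples. We do not know whether the whole sequence $(c_k)$ characterizes flatness when $n\ge5$.

Our proofs start from the change of variables of \cite[Section 5]{CCE18} and the block structure of its Jacobian found there. We apply it through the area formula, which needs no injectivity; the coarea formula is used in a similar way in hyperbolic space in \cite{DT26}. The mean then becomes a Laplace transform in the volume of the empty ball, a form also noted in \cite{DT26} for constant curvature.

Section \ref{sec:geom} collects the geometric tools and Section \ref{sec:BP} contains the integral formula. Theorems \ref{thm:main}, \ref{thm:finite} and \ref{thm:sharp} are proved in Sections \ref{sec:exp}, \ref{sec:finite} and \ref{sec:sharp}, and the last two theorems in Section \ref{sec:third}. Three auxiliary lemmas are proved in the Appendix.

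\section{Geometric framework and preliminaries}\label{sec:geom}

We refer to \cite{Cha06} for standard Riemannian geometry. Geodesics have unit speed, $S_yM$ is the unit sphere of $T_yM$, and $c,C$ are positive constants whose values may vary.

\paragraph{Empty balls.} Put $\bo_y=\bo(y,r(y))$ and $V(y)=\vol(\bo_y)$. Then $y\in\Cl$ if and only if $\bo_y\cap\Pl=\emptyset$, which has probability $e^{-\lambda V(y)}$. If $\gamma$ is a minimizing geodesic from $x_0$, the triangle inequality gives
\begin{equation}\label{eq:nested}
\bo(\gamma(t),t)\subset\bo(\gamma(t'),t')\qquad(t\le t').
\end{equation}

\paragraph{Volume density.} Let $\theta_y(z)=|\det \mathrm{d}_z\exp_y|$ and $\J_y(t,u)=t^{n-1}\theta_y(tu)$. The term of degree $j$ in the Taylor series of $\theta_y$ at $0$ is a universal combination of contractions of $z^{\otimes j}$ with curvature products of weight $j$ at $y$. Moreover,
\[\theta_y(z)=1-\tfrac16\Ric(z,z)-\tfrac1{12}\nabla_z\Ric(z,z)+q(z)+O(|z|^5),\]
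where $q$ is a quartic form whose mean over $S_yM$ is $\frac{Q}{n(n+2)}$, with
\begin{equation}\label{eq:Q}
360\,Q=5\Scal^2+8|\Ric|^2-3|R|^2-18\Delta_M\Scal,
\end{equation}
see \cite{Gra73,GV79}. We identify $T_{x_0}M$ with $\R^n$. For small $w,z\in\R^n$, let $\Theta(w,z)=\theta_{\exp_{x_0}w}(P_wz)$, where $P_w$ is parallel transport along $t\mapsto\exp_{x_0}(tw)$. In a parallel frame, the derivatives of a tensor along a geodesic are its covariant derivatives. So the term of degree $j$ of $\Theta$ is again universal of weight $j$. Writing $T(a,b,z,z')=\nabla^2_{a,b}\Ric(z,z')$ at $x_0$, we have in particular
\begin{equation}\label{eq:Theta}
\Theta(w,z)=\theta_{x_0}(z)-\tfrac16\nabla_w\Ric(z,z)-\tfrac1{12}\big(T(w,w,z,z)+T(w,z,z,z)\big)+O((|w|+|z|)^5).
\end{equation}
This implies $\Theta(0,w)=\Theta(w,-w)+O(|w|^5)$.

\paragraph{Comparison estimates.} Let $A(y)$ be the integral of $\J_y(r(y),u)$ over those $u\in S_yM$ whose geodesic is minimizing on $[0,r(y)]$. The function $A$ is bounded on bounded sets.

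\begin{lem}\label{lem:area}
If $y\ne x_0$ and $\Ric\ge-(n-1)k^2$ on $\bo_y$, with $k\ge0$, then $A(y)\le e^{n-1}\big(k+\frac2{r(y)}\big)V(y)$.
\end{lem}

The next lemma says that a surface cannot branch where it is thin.

\begin{lem}\label{lem:tripod}
For every $k\ge0$ there is $\varepsilon>0$ with the following property. Let $\gamma:[-10,10]\to M$ be a minimizing geodesic in a complete surface of curvature at least $-k^2$. If some point of $\bo(\gamma(0),7)$ is at distance at least $\frac12$ from $\gamma$, then $\vol(\bo(\gamma(0),1))\ge\varepsilon$.
\end{lem}

\paragraph{Volume-weighted simplices.} For $\bu=(u_0,\dots,u_n)\in(\sph^{n-1})^{n+1}$, let $\Delta(\bu)$ be the Euclidean volume of the simplex with these vertices. Let $\ED$ be the expectation under the probability measure on $(\sph^{n-1})^{n+1}$ with density proportional to $\Delta$. This measure is exchangeable and invariant under $O(n)$, so each $u_i$ is uniform.

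\begin{lem}\label{lem:mu}
For $i\ne j$, we have $\ED[u_i\mid u_j]=\mu_1u_j$ and $\ED[u_i\otimes u_i\mid u_j]=\mu_2\,u_j\otimes u_j+\frac{1-\mu_2}n\,\mathrm{Id}$, where
\[\mu_1=-\frac1{n^2},\qquad\mu_2=-\frac{n^2-n+2}{n(n+1)(n^2+2)}.\]
\end{lem}

\section{A global formula of Blaschke-Petkantschin type}\label{sec:BP}

For $\bx=(x_1,\dots,x_n)\in M^n$, let $Z(\bx)=\{y:d(y,x_i)=r(y),\ 1\le i\le n\}$ be the set of circumcenters of $x_0,\dots,x_n$. We define a measure on $M$, which does not depend on $\lambda$, by
\[\nu(U)=\frac1{n!}\int_{M^n}\#(U\cap Z(\bx))\dd\bx.\]
Fix $r_0>0$ such that the injectivity radius exceeds $2r_0$ on $\bo(x_0,2r_0)$.

\begin{prop}\label{prop:BP}
(i) We have $\nu(\mathrm dy)\le\kappa_nA(y)^n\dd y$ on $M$. On $\bo(x_0,r_0)$, the density of $\nu$ is
\begin{equation}\label{eq:density}
\int_{(S_yM)^n}\Delta(-\nabla r(y),u_1,\dots,u_n)\prod_{i=1}^n\J_y(r(y),u_i)\dd u_1\cdots\mathrm du_n.
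\end{equation}
(ii) The mean number of vertices of $\Cl$ in a Borel set $U$ is $\lambda^n\int_Ue^{-\lambda V}\dd\nu$.
\end{prop}

\begin{proof}
\textit{Step 1: the Jacobian.} Let $\mathcal E$ be the bundle over $M$ with fiber $(S_yM)^n$. It has dimension $n^2$, and we give it the measure $\mathrm dy\dd u_1\cdots\mathrm du_n$. The map
\[\Phi:\mathcal E\to M^n,\qquad(y,u_1,\dots,u_n)\mapsto(x_i)_{i\le n}=\big(\exp_y(r(y)u_i)\big)_{i\le n}\]
is locally Lipschitz. It is smooth unless $y$ is $x_0$ or a cut point of $x_0$, and these points form a closed null set. At any other $y$, put $u_0=-\nabla r(y)$, and split $T_{x_i}M$ into the direction of the geodesic coming from $y$ and its orthogonal complement.

By the Gauss lemma, a variation of $u_i$ moves only $x_i$, within this complement, with Jacobian $\J_y(r(y),u_i)$. Now move $y$ with velocity $\xi$ and transport the $u_i$ in parallel. By the first variation formula, the radial component of the velocity of $x_i$ is $\langle\xi,u_i\rangle+\mathrm dr(\xi)=\langle\xi,u_i-u_0\rangle$. So $\mathrm d\Phi$ is block triangular, and since $|\det(u_i-u_0)_{i\le n}|=n!\,\Delta(\bu)$,
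\[|\det\mathrm d\Phi|=n!\,\Delta(\bu)\prod_{i=1}^n\J_y(r(y),u_i).\]

\noindent\textit{Step 2: the area formula.} Let $\mathcal E_U$ be the Borel subset of $\mathcal E$ on which $y\in U$ and the $n$ geodesics are minimizing on $[0,r(y)]$. The area formula for locally Lipschitz maps \cite[Section 3.2]{Fed69} states that
\[\int_{M^n}\#(\mathcal E_U\cap\Phi^{-1}(\bx))\dd\bx=\int_{\mathcal E_U}|\det\mathrm d\Phi|.\]
By completeness, $\mathcal E_U\cap\Phi^{-1}(\bx)$ projects onto $U\cap Z(\bx)$. If $U\subset\bo(x_0,r_0)$, the projection is bijective and all directions are minimizing. Since $\Delta\le\kappa_n$, this proves (i).

\smallskip
\noindent\textit{Step 3: counting vertices.} By (i), $\nu$ is finite on bounded sets, so $Z(\bx)$ is countable for almost every $\bx$. Metric spheres have volume zero. Hence, almost surely, no $y$ has $n+1$ points of $\Pl$ at distance $r(y)$. The number of vertices in $U$ is then the sum, over the $n$-element subsets $\bx$ of $\Pl$, of the number of $y\in U\cap Z(\bx)$ with $\bo_y\cap\Pl=\emptyset$. The Mecke-Slivnyak formula gives (ii).
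\end{proof}

\section{Expansion to all orders: proof of Theorem \ref{thm:main}}\label{sec:exp}

\subsection{Proof of Theorem \ref{thm:main} (i)}

\textit{Step 1: local coordinates.} For $|r|<r_0$ and $\bu\in(\sph^{n-1})^{n+1}$, put
\[H(r,\bu)=\Theta(0,-ru_0)\prod_{i=1}^n\Theta(-ru_0,ru_i),\qquad b(r,\bu)=\frac1{\kappa_n}\int_{|z|<1}\Theta(-ru_0,rz)\dd z.\]
These functions are smooth, equal to $1+O(r^2)$, and invariant under $(r,\bu)\mapsto(-r,-\bu)$. Write $y=\exp_{x_0}(-ru_0)$ with $r>0$. Then $-\nabla r(y)$ is the parallel transport of $u_0$, and $V(y)=\kappa_ns^n$ with $s=r\,b(r,\bu)^{1/n}$.

For small $s_0>0$, this relation has a smooth inverse $r=\rho(s,\bu)$ on $|s|\le s_0$. Put $v_0=\kappa_ns_0^n$. By \eqref{eq:nested}, the subset $\{V<v_0\}$ of $M$ is exactly the region $r<\rho(s_0,\bu)$. Let $k_n$ be the integral of $\Delta$ over $(\sph^{n-1})^{n+1}$. By \eqref{eq:density} and polar coordinates at $x_0$,
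\begin{equation}\label{eq:local}
I_\lambda:=\lambda^n\int_{\{V<v_0\}}e^{-\lambda V}\dd\nu=k_n\lambda^n\int_0^{s_0}e^{-\lambda\kappa_ns^n}s^{n^2-1}G(s)\dd s,
\end{equation}
where
\[G(s)=\ED\big[H(\rho,\bu)\,(\rho/s)^{n^2-1}\,\partial_s\rho\big]\]
is smooth on $[-s_0,s_0]$. In $\R^n$ we have $G=1$ and may take $s_0=\infty$, so $e_n=k_n\Gamma(n)/(n\kappa_n^n)$.

\smallskip
\noindent\textit{Step 2: the remaining vertices are negligible.} Suppose that $\E[N(\mathcal C_{x_0,\lambda_0})]<\infty$ for some $\lambda_0$. By Proposition \ref{prop:BP} (ii), for $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:far}
0\le\E[\Nl]-I_\lambda\le\lambda^ne^{-(\lambda-\lambda_0)v_0}\int_Me^{-\lambda_0V}\dd\nu=O(e^{-c\lambda}).
\end{equation}
If we count only the vertices in a ball $U$ centered at $x_0$, we choose $s_0$ so that $\{V<v_0\}\subset U$. The same bound then holds with no hypothesis, because $\nu(U)<\infty$.

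\smallskip
\noindent\textit{Step 3: the Taylor coefficients of $G$.} Let $[r^j]$ denote the coefficient of $r^j$ in a Taylor series. The residue of a formal differential is invariant under the substitution $r=\rho(s,\bu)$ (Lagrange inversion). Therefore
\[[s^j]\,G=\ED\Big[\operatorname{Res}\frac{H\,r^{n^2-1}\dd r}{(r\,b^{1/n})^{n^2+j}}\Big]=[r^j]\,\ED\big[H\,b^{-n-\frac jn}\big].\]
The last expectation is even in $r$, since $\bu$ and $-\bu$ have the same law. So the odd coefficients of $G$ vanish, and the coefficient of $s^{2k}$ is
\begin{equation}\label{eq:ck}
c_k(x_0)=[r^{2k}]\,\ED\Big[H(r,\bu)\,b(r,\bu)^{-n-\frac{2k}n}\Big].
\end{equation}
By Section \ref{sec:geom}, this is a combination of curvature products of weight $2k$ contracted with fixed $O(n)$-invariant moment tensors. By Weyl's theorem, such tensors are combinations of products of Kronecker symbols. Hence $c_k$ is a curvature invariant of weight $2k$.

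Let $h_j$ and $b_j$ be the coefficients of $r^j$ in $H$ and $b$. From \eqref{eq:Theta},
\begin{equation}\label{eq:order2}
\ED[h_2]=-\frac{(n+1)\Scal}{6n},\qquad b_2=-\frac{\Scal}{6(n+2)}.
\end{equation}
Thus $c_0=1$ and $c_1=\ED[h_2]-(n+\frac2n)b_2=-\frac{\Scal}{2(n+2)}$.

\smallskip
\noindent\textit{Step 4: integration.} By Taylor's theorem, there is $C_K$ such that for all $s\ge0$,
\begin{equation}\label{eq:taylor}
\Big|G(s)\mathbf 1_{\{s\le s_0\}}-\sum_{k<K}c_ks^{2k}\Big|\le C_K(s/s_0)^{2K}.
\end{equation}
Moreover,
\[k_n\lambda^n\int_0^\infty e^{-\lambda\kappa_ns^n}s^{n^2+2k-1}\dd s=e_n\frac{\Gamma(n+\frac{2k}n)}{\Gamma(n)}(\kappa_n\lambda)^{-\frac{2k}n}.\]
Together with \eqref{eq:local} and \eqref{eq:far}, this gives \eqref{eq:main}. When $M$ is compact, $s_0$, $C_K$ and an upper bound for $\nu(M)$ can be chosen independently of $x_0$, which gives the uniformity.\qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

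For an analytic metric, $H$, $b$ and $\rho$ are holomorphic in their first variable on a disc independent of $\bu$. We reduce $s_0$ so that $G$ is holomorphic near $\{|s|\le2s_0\}$. Cauchy's estimates then give \eqref{eq:taylor} with a constant independent of $K$. The error in \eqref{eq:main} is therefore at most
\[C\,\Gamma(n+\tfrac{2K}n)(\lambda v_0)^{-\frac{2K}n}+O(e^{-c\lambda}).\]
By Stirling's formula, this is exponentially small for $K=\lfloor nv_0\lambda/2\rfloor$.

Now let $M=\sph^n$, $n\ge3$. Then $v:=s^n=n\int_0^r\sin^{n-1}t\dd t$ increases from $0$ to some $v_1$ as $r$ goes from $0$ to $\pi$. Define $\phi(v)=(\sin r)^{n(n-1)}$, so that $\phi(v)=\phi(v_1-v)$. The definition of $G$ gives $\phi(v)=v^{n-1}G(v^{1/n})$ for small $v$.

If the series converged for some $\lambda$, the Gamma factors would force $G$ to be entire. The last identity would then hold on $(0,v_1)$ by analyticity. So $\phi$ would extend analytically across $v_1$, and by symmetry across $0$. This is impossible, because $\phi(v)=v^{n-1}(1+c_1v^{2/n}+o(v^{2/n}))$ with $c_1\ne0$ and $0<\frac2n<1$.\qed

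\section{Finiteness of the mean: proof of Theorem \ref{thm:finite}}\label{sec:finite}

We first bound the mean volume of the cell. In case (a), this uses no curvature bound.

\begin{lem}\label{lem:vol}
Suppose that $\inf_y\vol(\bo(y,1))>0$, or that (b) or (c) holds. Then $\int_Me^{-\lambda V(y)}\dd y<\infty$ for $\lambda$ large enough.
\end{lem}

\begin{proof}
The case of finite volume is trivial. If $\Ric\ge0$, the Bishop-Gromov inequality gives
\[V(y)\ge2^{-n}\vol(\bo(y,2r(y)))\ge2^{-n}\vol(\bo(x_0,r(y))).\]
The image of $\vol$ under $y\mapsto\vol(\bo(x_0,r(y)))$ is Lebesgue measure on an interval of $\R_+$, so the integral is at most $2^n/\lambda$. In the two other cases, we code geodesics by a tree and show that its branching is compensated by volume.

\smallskip
\noindent\textit{Step 1: chains.} For each integer $j\ge15$, let $Z_j$ be a maximal subset of $\{r=j\}$ with mutual distances at least $2$. It is finite. A \emph{chain of level $m$} is a sequence $\omega=(z_{15},\dots,z_m)$ with $z_j\in Z_j$, for which some minimizing geodesic $\gamma:[0,m+10]\to M$ from $x_0$ satisfies $d(z_j,\gamma(j))<2$ for all $j$. Initial segments of chains are chains. We put
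\[v(z)=\vol(\bo(z,13)),\qquad v(\omega)=v(z_m),\qquad\sigma(\omega)=\sum_{j=15}^mv(z_j).\]
Let $r(y)\ge25$. A minimizing geodesic from $x_0$ to $y$ yields a chain $\omega$ of level $m=\lfloor r(y)\rfloor-10$ with $y\in\bo(z_m,13)$. By \eqref{eq:nested}, $\bo(z_j,13)\subset\bo(\gamma(j),15)\subset\bo_y$. Since $r(z_j)=j$, each point lies in at most $26$ of the balls $\bo(z_j,13)$. Thus $\sigma(\omega)\le26V(y)$, and
\begin{equation}\label{eq:chains}
\int_{\{r\ge25\}}e^{-\lambda V(y)}\dd y\le\sum_\omega v(\omega)e^{-\lambda\sigma(\omega)/26}.
\end{equation}

\noindent\textit{Step 2: branching.} A chain $\omega$ of level $m$ has at most $p=\#(Z_{m+1}\cap\bo(z_m,5))$ extensions of level $m+1$. We claim that $p\le e^{\alpha v(\omega)}$ for a constant $\alpha\ge0$.

The unit balls around these $p$ points are disjoint and contained in $\bo(z_m,13)$. If their volumes are bounded below, then $p\le Cv(\omega)$ and the claim follows.

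In case (b), the Bishop-Gromov inequality gives $p\le C$, so it suffices to bound $v(\omega)$ from below when $p\ge2$. Let $\gamma$ be a geodesic associated with $\omega$. One of the $p$ points, say $z$, is at distance at least $1$ from $\gamma(m+1)$. Since $r(z)=m+1$, we have for $t\le m+10$
\[d(z,\gamma(t))\ge\max(|t-m-1|,\,1-|t-m-1|)\ge\tfrac12.\]
Also $d(z,\gamma(m))<7$. Lemma \ref{lem:tripod} gives $v(\omega)\ge\vol(\bo(\gamma(m),1))\ge\varepsilon$.

\smallskip
\noindent\textit{Step 3: summation.} Put $w(\omega)=e^{-(\alpha+1)(\sigma(\omega)-v(\omega))}$, and let $w_m$ be the sum of $w$ over the chains of level $m$. By Step 2, the extensions of $\omega$ of the next level have total weight at most $e^{-v(\omega)}w(\omega)$. Since $1-e^{-v}\ge ve^{-v}$, we obtain, summing over the chains of level $m$,
\[w_m-w_{m+1}\ge\sum(1-e^{-v(\omega)})w(\omega)\ge\sum v(\omega)e^{-(\alpha+1)\sigma(\omega)}.\]
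The sum over $m$ telescopes. For $\lambda\ge26(\alpha+1)$, the right-hand side of \eqref{eq:chains} is therefore at most $w_{15}\le\#Z_{15}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $r(y)\ge1$. In case (a), take a minimizing geodesic $\gamma$ from $x_0$ to $y$. The unit balls around $\gamma(1),\gamma(3),\dots$ are disjoint and contained in $\bo_y$, so $V(y)\ge cr(y)$. As $\bo_y\subset\bo(x_0,2r(y))$, Lemma \ref{lem:area} applies with $k\le Ce^{CV(y)}$. In cases (b) and (c), it applies with a constant $k$.

In all cases, $A^n\le Ce^{CV}$ on $\{r\ge1\}$. By Proposition \ref{prop:BP} and Lemma \ref{lem:vol}, $\E[\Nl]$ is finite for large $\lambda$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Manifolds with infinite mean: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Both examples have the shape of a comb. Let $\T=\R^{n-1}/\Z^{n-1}=(\R/\Z)\times\T'$, and let $g'$ be the standard flat metric of the $(n-2)$-dimensional torus $\T'$. For $a\ge0$, put $g_a=\mathrm d\varphi^2+e^{-2a}g'$ on $\T$. Fix smooth metrics on a disc and on a pair of pants which are products near the boundary, with boundary circles of length $1$. We use three kinds of pieces:
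\begin{itemize}
\item[-] a \emph{cap} is the product of the disc with $(\T',g')$;
\item[-] a \emph{junction of type $a$} is the product of the pair of pants with $(\T',e^{-2a}g')$;
\item[-] a \emph{neck of length $L$} is $[0,L]\times\T$ with a metric $\mathrm dt^2+g_{a(t)}$, where $a$ is constant near each end.
\end{itemize}
The \emph{spine} consists of a cap containing $x_0$, a neck, a junction $Y_1$, a neck, a junction $Y_2$, and so on. Let $D_k$ be the largest distance from $x_0$ to a point of $Y_k$, measured in the spine. To the free boundary of $Y_k$ we glue a \emph{branch} $W_k$, which begins with a neck of length $\ell_k\ge D_k$.

If $y\notin W_j$, then $r(y)\le d(y,Y_j)+D_j$, and every path from $y$ to $W_j$ meets $Y_j$. Consequently,
\begin{equation}\label{eq:screen}
\text{for $y\notin W_j$, the ball $\bo_y$ meets $W_j$ only in the first $D_j$ units of its initial neck.}
\end{equation}

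\subsection{Proof of Theorem \ref{thm:sharp} (i)}

\textit{Step 1: construction.} We take $a=0$ everywhere, and give the neck preceding $Y_k$ the length $4^k$. Then $r\ge4^k$ on $W_k$, and $D_k\le C4^k$. Fix a smooth convex function $F$ with $F=1$ on $(-\infty,0]$ and $F''(t)=e^t$ for $t\ge1$. Put $\ell_k=D_k+3n$ and $\omega_k=e^{\psi(4^k)/2}$, and let
\[W_k=[-\ell_k,\infty)\times\T\quad\text{with the metric}\quad\mathrm dt^2+F(\omega_kt)^2g_0.\]
We call its part $\{t>0\}$ the $k$-th \emph{funnel}. The resulting manifold is complete. Since $F'/F$ and $F''/F$ are bounded and non-negative, the sectional curvatures of $W_k$ lie in $[-C\omega_k^2,0]$. This gives the required curvature bounds.

The same warped metric on $\R\times\T$ has non-positive curvature and no non-contractible loop shorter than $1$, so its injectivity radius is at least $\frac12$. Every unit ball of $M$ is isometric to a ball in such a manifold, or in a cap or a junction extended by flat half-cylinders. Hence $M$ has positive injectivity radius.

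\smallskip
\noindent\textit{Step 2: a favorable event.} Fix $\lambda>0$. Since $\psi$ is non-decreasing, we can let $k\to\infty$ along a sequence on which $\psi(4^k)/4^k\to\infty$. Write $\ell=\ell_k$ and $\delta=\omega_k^{-1/2}$. Let $U_k$ be the ball $\bo(x_0,2(D_k+\ell))$ with all funnels removed. It meets only pieces of index at most $k+C$, so $\vol(U_k)\le C4^k$.

Divide $\T$ into at most $C\delta^{1-n}$ equal cubes $P$ of diameter at most $\delta$. Each box $[\delta/2,\delta]\times P$ in $W_k$ has volume at least $c\delta^ne^{1/(2\delta)}$. So the probability that all these boxes meet $\Pl$ tends to $1$. Let $\Omega_k$ be the event that this happens and that $U_k\cap\Pl=\emptyset$. By independence, for large $k$,
\begin{equation}\label{eq:event}
\mathbb P(\Omega_k)\ge\tfrac12e^{-C\lambda4^k}.
\end{equation}

\noindent\textit{Step 3: the boundary of the cell in $W_k$.} We work on $\Omega_k$. Let $f$ be the distance to the set of points of $\Pl$ in the $k$-th funnel. For $y=(t,p)\in W_k$ with $n-\ell\le t\le0$, we have $|t|\le f(y)\le|t|+2\delta$. A path realizing $f(y)$ thus stays in $W_k$, where the metric dominates the flat one. Cutting paths at the levels $-\ell$ and $0$, we get
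\[r(t,p)=\min_{p'\in\T}\Big(r(-\ell,p')+\sqrt{(t+\ell)^2+d_\T(p,p')^2}\Big),\qquad
f(t,p)=\min_{p'\in\T}\Big(f(0,p')+\sqrt{t^2+d_\T(p,p')^2}\Big).\]
So $r-f$ is strictly increasing in $t$. It is positive at $t=0$. It is negative at $t=n-\ell$, where $r\le D_k+n$ and $f\ge D_k+2n$. Hence it vanishes at a unique point $y(p)=(\tau(p),p)$, which depends continuously on $p$. By \eqref{eq:screen}, $\bo_{y(p)}$ lies in the union of $U_k$ and the $k$-th funnel. It therefore contains no point of $\Pl$, and $y(p)\in\Cl$.

\smallskip
\noindent\textit{Step 4: counting vertices.} For a point $z=(t',p')$ of $\Pl$ in the $k$-th funnel, let $\T_z$ be the set of $p\in\T$ with $d(y(p),z)=f(y(p))$. These sets are closed, they cover $\T$, and only finitely many are non-empty. If $p\in\T_z$, then
\[\tau(p)^2+d_\T(p,p')^2\le(|\tau(p)|+2\delta)^2,\]
so $d_\T(p,p')^2\le8\delta\ell$. Thus each $\T_z$ has diameter less than $\eta=6\sqrt{\delta\ell}$, and $\eta\to0$.

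Lebesgue's covering theorem \cite[Chapter IV]{HW41} states that if finitely many closed sets cover an $(n-1)$-dimensional cube and none meets two opposite faces, then $n$ of them have a common point. So every cube of side $\eta$ in $\T$ contains a point $p$ for which $y(p)$ is a vertex of $\Cl$. There are at least $c\eta^{1-n}$ disjoint such cubes. By \eqref{eq:event},
\[\E[\Nl]\ge c\,e^{-C\lambda4^k}\big(4^{-k}e^{\psi(4^k)/4}\big)^{\frac{n-1}2},\]
and the right-hand side tends to infinity along our sequence.\qed

\subsection{Proof of Theorem \ref{thm:sharp} (ii)}

\textit{Step 1: thin necks.} Let $i,j\ge0$ and $L\ge|i-j|+4$. An \emph{$(i,j)$-neck} of length $L$ is obtained by taking for $a$ the convolution of
\[t\mapsto\min\big(i+(t-2)_+,\ j+(L-2-t)_+\big)\]
with a fixed smooth probability density supported in $[-1,1]$. Then $a=i$ near $0$ and $a=j$ near $L$. The derivatives $a'$, $a''$, and hence the curvature, are bounded independently of $i,j,L$. Since $n\ge3$, the cross-section at $t$ has volume
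\begin{equation}\label{eq:section}
e^{-(n-2)a(t)}\le C\big(e^{-i-t}+e^{-j-(L-t)}\big).
\end{equation}
We take $Y_k$ of type $k$, preceded by a $(k-1,k)$-neck of length $5$. The spine then has finite volume.

\smallskip
\noindent\textit{Step 2: the branches.} Let $q_0,\dots,q_n$ be the vertices of a regular simplex inscribed in $\sph^{n-1}$, and let $\Lambda$ be a large constant. From the flat torus $\R^n/(10\Lambda\Z)^n$ we remove the unit balls centered at the $\Lambda q_i$. In place of each we glue a copy of a cap minus a ball, with a fixed metric which extends the flat one smoothly and is unchanged near the boundary torus. This gives a compact manifold $X$ with boundary tori $\T_0,\dots,\T_n$.

The branch $W_k$ begins with a $(k,0)$-neck of length $\ell_k=D_k+k+4n$. Let $L_k$ be the distance from $x_0$ to the far end of this neck. It does not depend on the pieces still to be attached, because the initial necks are longer than the diameter of $\T$, so that a shortest path cannot cross one and come back. To the far end we attach a copy of $X$ along $\T_0$. To each $\T_i$, $i\ge1$, we attach a $(0,0)$-neck of length $L_k$, closed by a cap $K_i$. The resulting manifold is complete and has bounded curvature.

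Let $U_k$ be the union of the spine, of $W_k$, and of the first $D_j$ units of every $W_j$. By \eqref{eq:section}, the last sets have volume at most $Ce^{-j}$, and $\vol(U_k)$ is bounded independently of $k$. By \eqref{eq:screen}, $\bo_y\subset U_k$ for every $y\in W_k$.

\smallskip
\noindent\textit{Step 3: a vertex in each branch.} Let $x_i\in K_i$ for $1\le i\le n$, and let $y=\Lambda z\in X\subset W_k$ with $|z|\le\frac12$. For $0\le i\le n$, every path from $y$ to $x_i$ passes through the $i$-th inserted piece. The $n+1$ inserted pieces and the balls they replace have bounded diameter, so
\[d(\Lambda z,x_i)=L_k+\Lambda|z-q_i|+O(1),\qquad0\le i\le n,\]
uniformly in $k$, $\Lambda$, $z$ and the $x_i$. The continuous map $z\mapsto\Lambda^{-1}(d(\Lambda z,x_i)-d(\Lambda z,x_0))_{1\le i\le n}$ is therefore within $O(1/\Lambda)$ of
\[\Psi(z)=(|z-q_i|-|z-q_0|)_{1\le i\le n}.\]
Now $\Psi(0)=0$, and the rows $q_0-q_i$ of $\mathrm d\Psi(0)$ are independent. By invariance of the Brouwer degree, we can fix $\Lambda$ so large that the first map always has a zero. In other words, $x_0,\dots,x_n$ have a circumcenter in $W_k$.

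This circumcenter is a vertex of $\Cl$ if $\Pl\cap U_k=\{x_1,\dots,x_n\}$. The probability that $\Pl$ has exactly one point in each $K_i$ and no other point in $U_k$ is $(\lambda\vol(K_1))^ne^{-\lambda\vol(U_k)}$. It has a positive lower bound independent of $k$. Summing over $k$ gives $\E[\Nl]=\infty$.\qed

\section{The third term: proofs of Theorems \ref{thm:third} and \ref{thm:rigid}}\label{sec:third}

\subsection{Proof of Theorem \ref{thm:third}}

Write $S=\Scal_{x_0}$, $D=\Delta_M\Scal(x_0)$ and $p=n+\frac4n$. Since $h_1=b_1=0$, formula \eqref{eq:ck} reads
\begin{equation}\label{eq:c2raw}
c_2=\ED[h_4]-p\big(\ED[b_4]+b_2\ED[h_2]\big)+\frac{p(p+1)}2b_2^2.
\end{equation}

\noindent\textit{Step 1: the terms of order four.} We have $H=\prod_{i=0}^n\Theta(-ru_0,ru_i)+O(r^5)$, so \eqref{eq:Theta} gives
\[h_4=\sum_{i=0}^nq(u_i)+\frac1{36}\sum_{0\le i<j\le n}\Ric(u_i,u_i)\Ric(u_j,u_j)-\frac1{12}\sum_{i=1}^n\big(T(u_0,u_0,u_i,u_i)-T(u_0,u_i,u_i,u_i)\big).\]
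By the contracted Bianchi identity, the three complete traces of $T$ are $D$, $D/2$ and $D/2$. So the mean of $T(u,u,u,u)$ over the sphere is $\frac{2D}{n(n+2)}$. Likewise, the mean of $\Ric^\circ(u,u)^2$ is $\frac{2|\Ric^\circ|^2}{n(n+2)}$. Conditioning on $u_1$ and using Lemma \ref{lem:mu}, we find
\begin{gather*}
\ED[\Ric(u_0,u_0)\Ric(u_1,u_1)]=\frac{S^2}{n^2}+\frac{2\mu_2|\Ric^\circ|^2}{n(n+2)},\\
\ED[T(u_0,u_0,u_1,u_1)]=\frac D{n^2}+\frac{(n-2)\mu_2D}{n^2(n+2)},\qquad\ED[T(u_0,u_1,u_1,u_1)]=\frac{2\mu_1D}{n(n+2)}.
\end{gather*}
Hence
\[\ED[h_4]=\frac{(n+1)Q}{n(n+2)}+\frac{(n+1)S^2}{72n}+\frac{(n+1)\mu_2|\Ric^\circ|^2}{36(n+2)}-\frac D{12}\Big(\frac1n+\frac{(n-2)\mu_2}{n(n+2)}-\frac{2\mu_1}{n+2}\Big).\]
Averaging \eqref{eq:Theta} over the unit ball, where the terms odd in $z$ vanish, we also get
\[\ED[b_4]=\frac Q{(n+2)(n+4)}-\frac D{12n(n+2)}.\]

\noindent\textit{Step 2: collecting terms.} Inserting these values, \eqref{eq:order2} and $\mu_1=-1/n^2$ into \eqref{eq:c2raw} gives
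\[c_2=\frac{5Q}{(n+2)(n+4)}+\frac{(n-4)S^2}{18n(n+2)^2}+\frac{(n+1)\mu_2|\Ric^\circ|^2}{36(n+2)}-\frac{2(n-1)+n(n-2)\mu_2}{12n^2(n+2)}\,D.\]
By \eqref{eq:Q}, $360Q=8|\Ric^\circ|^2-3|R^\circ|^2+\frac{(5n-7)(n+2)}{n(n-1)}S^2-18D$. Thus \eqref{eq:c2} holds with
\begin{gather*}
\beta_n=8+2(n+1)(n+4)\mu_2,\qquad\gamma_n=\frac{5n-7}{72n(n-1)(n+4)}+\frac{n-4}{18n(n+2)^2},\\
\delta_n=\frac1{4(n+2)(n+4)}+\frac{2(n-1)+n(n-2)\mu_2}{12n^2(n+2)}.
\end{gather*}
With the value of $\mu_2$, these reduce to the stated constants.\qed

\subsection{Proof of Theorem \ref{thm:rigid}}

(i) The hypothesis implies that the mean is finite for large $\lambda$, so \eqref{eq:main} holds at every point. Comparing $c_1$ gives $\Scal\equiv n(n-1)k$, which settles the case $n=2$. Comparing $c_2$ then gives $3|R^\circ|^2=\beta_n|\Ric^\circ|^2$. For $n\ge3$, the orthogonal decomposition of the curvature tensor gives $|R^\circ|^2=|W|^2+\frac4{n-2}|\Ric^\circ|^2$, where $W$ is the Weyl tensor. So $3|R^\circ|^2\ge6|\Ric^\circ|^2$ for $n\in\{3,4\}$. Since $\beta_n<6$, we get $\Ric^\circ=0$, and then $R^\circ=0$.

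(ii) For $t\in[0,1]$, let $X_t$ be $\R^3$ with the metric $\mathrm dz^2+e^{2z}\mathrm dx^2+e^{2tz}\mathrm dy^2$. It is homogeneous, and its curvature operator is diagonal with entries $-1,-t,-t^2$. Let $M_t$ be the product of $X_t$, of the two-dimensional sphere of curvature $1+t+t^2$, and of $\R^{n-5}$. Then $M_t$ is homogeneous and scalar-flat, with $\Ric\ne0$, and Theorem \ref{thm:finite} (a) applies to it.

The pair $(|R|^2,|\Ric|^2)$ equals $(8,4)$ at $t=0$ and $(48,30)$ at $t=1$. So $3|R|^2/|\Ric|^2$ takes every value between $\frac{24}5$ and $6$. For $n\ge5$ we have $\frac{24}5\le6-\frac6n<\beta_n<6$. Hence $c_1=c_2=0$ on $M_t$ for some $t$.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:area}]
Write $r=r(y)$ and $h=(k+2/r)^{-1}\le r/2$. Let $u$ be a direction which is minimizing on $[0,r]$. For $r/2\le t<r$, Bishop's comparison theorem gives
\[\partial_t\log\J_y(t,u)\le(n-1)k\coth(kt)\le(n-1)(k+1/t)\le(n-1)/h,\]
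where $k\coth(kt)$ means $1/t$ if $k=0$. So $\J_y(t,u)\ge e^{1-n}\J_y(r,u)$ on $[r-h,r]$. Integrating over these $t$ and $u$ yields $V(y)\ge he^{1-n}A(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tripod}]
We use three standard facts, see \cite{BGP92} and \cite[Chapter 10]{BBI01}. A sequence of pointed complete surfaces of curvature at least $-k^2$ has a subsequence which converges, in the pointed Gromov-Hausdorff sense, to a complete Alexandrov space. If the areas of the unit balls at the base points tend to $0$, the limit has dimension at most one. Such a space is isometric to a circle or to a closed, possibly unbounded, interval.

If the lemma were false, we would obtain such a limit containing a minimizing segment of length $20$, and a point off this segment within distance $7$ of its midpoint. This cannot happen in a circle or an interval.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
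By invariance under $O(n)$, the two identities hold with $\mu_l=\ED[P_l(\langle u_0,u_1\rangle)]$, where $P_1(t)=t$ and $P_2(t)=\frac{nt^2-1}{n-1}$. Let $\xi$ be a unit normal, with a random sign, to the affine hull of $u_1,\dots,u_n$. Write
\[u_0=t\xi+\sqrt{1-t^2}\,w_0,\qquad u_i=s\xi+\sqrt{1-s^2}\,w_i\quad(1\le i\le n),\]
with unit vectors $w_i\perp\xi$. When the $u_i$ are independent and uniform, Miles' spherical Blaschke-Petkantschin formula \cite[Theorem 4]{Mil71b} shows that $s$ is independent of $(\xi,w_1,\dots,w_n)$, with density proportional to $(1-s^2)^{(n^2-2n-1)/2}$ on $[-1,1]$.

The volume $\Delta(\bu)$ is $|t-s|(1-s^2)^{(n-1)/2}$ times a function of $w_1,\dots,w_n$. So under $\ED$ the pair $(s,t)$ has density proportional to
\[m(s,t)=|t-s|(1-s^2)^{a-1}(1-t^2)^{b-1},\qquad a=\frac{n(n-1)}2,\quad b=\frac{n-1}2,\]
and $w_0$ is uniform in the unit sphere of $\xi^\perp$ given all the other variables. Averaging $P_l(\langle u_0,u_1\rangle)$ over $w_0$ gives $P_l(s)P_l(t)$. Hence $\mu_l=m_l/m_0$, where $m_l=\iint P_l(s)P_l(t)m(s,t)\dd s\dd t$ and $P_0=1$.

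Let $I=\int_{-1}^1(1-s^2)^{a+b}\dd s$. Since $a+b=\frac{n^2-1}2$,
\[\int_{-1}^1(1-s^2)^{a+b-1}\dd s=\frac{n^2I}{n^2-1},\qquad\int_{-1}^1s^2(1-s^2)^{a+b}\dd s=\frac I{n^2+2}.\]
For $m_0$, we write $|t-s|=t\operatorname{sgn}(t-s)+s\operatorname{sgn}(s-t)$, and integrate the first part in $t$ and the second in $s$. For $m_1$, we integrate by parts once in each variable and use $\partial_s\partial_t|t-s|=-2\delta_{t=s}$. For $m_2$, we use $(n^2-1)P_2(t)(1-t^2)^{b-1}=\partial_t^2(1-t^2)^{b+1}$ and integrate by parts twice in $t$. This gives
\begin{align*}
m_0&=\Big(\frac1a+\frac1b\Big)\int_{-1}^1(1-s^2)^{a+b-1}\dd s=\frac{2nI}{(n-1)^2},\qquad
m_1=-\frac I{2ab}=-\frac{2I}{n(n-1)^2},\\
m_2&=\frac2{n^2-1}\int_{-1}^1P_2(s)(1-s^2)^{a+b}\dd s=-\frac{2(n^2-n+2)I}{(n-1)^2(n+1)(n^2+2)},
\end{align*}
and the values of $\mu_1$ and $\mu_2$ follow.
\end{proof}

\end{document}
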